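\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{The ellipse law, one projection at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the ellipse law of Carrillo, Mateu,
Mora, Rondi, Scardia and Verdera, which identifies the minimiser of an
anisotropic logarithmic energy in the plane. Up to a constant, the energy of a
measure is an average of one-dimensional energies of its projections, and the
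uniform measure on a suitable ellipse minimises all of them at once. Minimality
and uniqueness follow by direct comparison, and the Euler-Lagrange conditions
are then a consequence. No existence theory, Fourier transform of the kernel,
or formula for the potential of an ellipse is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider, on the set $\Prob(\R^2)$ of probability measures in the plane, the
energy
\begin{equation}\label{energy}
I_\alpha(\mu)=\frac12\iint\Big(W_\alpha(x-y)+\frac{|x|^2+|y|^2}{2}\Big)
\,d\mu(x)\,d\mu(y),
\end{equation}
with kernel
$$
W_\alpha(x)=-\log|x|+\alpha\,\frac{x_1^2}{|x|^2}\quad\text{for }x\neq0,
\qquad W_\alpha(0)=+\infty .
$$
For $\alpha\geq0$ the integrand in \eqref{energy} is at least
$\frac14(|x|^2+|y|^2)-2$. So $I_\alpha$ is always defined, and it is $+\infty$
unless $\mu$ has finite second moment, in which case it takes the usual form
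$\frac12\int W_\alpha\ast\mu\,d\mu+\frac12\int|x|^2\,d\mu$.

The Coulomb energy $I_0$ is minimised by the circle law
$\mu_0=\frac1\pi\chi_{B_1(0)}$ (see \cite{SaTo}). The energy $I_1$ describes
edge dislocations, and Mora, Rondi and Scardia \cite{MRS} showed that its
minimiser is a semi-circle law on the vertical axis. The intermediate values of
$\alpha$ were settled by Carrillo, Mateu, Mora, Rondi, Scardia and Verdera.
Our purpose is to give a simpler proof of their result
\cite[Theorem~1.1]{CMMRSV}, which reads as follows.

\begin{theorem}\label{thm:main}
Given $0\leq\alpha<1$, set $a=\sqrt{1-\alpha}$, $b=\sqrt{1+\alpha}$, and
$$
\Omega:=\Big\{x\in\R^2:\ \frac{x_1^2}{a^2}+\frac{x_2^2}{b^2}<1\Big\},
\qquad \mu_\alpha:=\frac1{\pi ab}\,\chi_\Omega .
$$
Then $I_\alpha(\mu)>I_\alpha(\mu_\alpha)$ for every $\mu\in\Prob(\R^2)$ other
than $\mu_\alpha$. Moreover,
\begin{align}
(W_\alpha\ast\mu_\alpha)(x)+\frac{|x|^2}2&=C_\alpha
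\quad\text{for every }x\in\Omega,\label{EL1}\\
(W_\alpha\ast\mu_\alpha)(x)+\frac{|x|^2}2&\geq C_\alpha
\quad\text{for every }x\in\R^2,\label{EL2}
\end{align}
where
\begin{equation}\label{constant}
C_\alpha=2I_\alpha(\mu_\alpha)-\frac12\int|x|^2\,d\mu_\alpha
=\frac12-\log\frac{a+b}2+\alpha\,\frac a{a+b}.
\end{equation}
\end{theorem}

\subsection{Earlier proofs}
The proofs known to us all have two parts. The first shows that the
Euler-Lagrange conditions \eqref{EL1}--\eqref{EL2} characterise the minimiser.
It rests on the strict convexity of $I_\alpha$, obtained from the
distributional Fourier transform of $W_\alpha$ and an approximation argument
for measures of finite energy. The second part verifies these conditions for
$\mu_\alpha$, and here the proofs differ.

In \cite{CMMRSV} the gradient of $W_\alpha\ast\mu_\alpha$ is computed in the
whole plane by complex analysis. The short proof of Mateu, Mora, Rondi, Scardia
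and Verdera \cite{short} computes it only in $\Omega$, and obtains \eqref{EL2}
from the Plemelj formula and a minimum principle. Carrillo and Shu \cite{CS}
treat general anisotropies by writing the kernel as a superposition of
one-dimensional kernels. Mora \cite{Mora} reproves their result in the
logarithmic case by Fourier inversion.

\subsection{Projections and the semi-circle law}
The closest predecessor of our argument is \cite{CS}, to which the
one-dimensional decomposition of the kernel is due. It is also known that the
projections of an ellipse are semi-circle laws; this is used to compute
potentials in \cite[Section~4]{CMS}, for instance.

The step we add is to decompose the whole energy of an \emph{arbitrary
competitor}, confinement included, instead of the potential of the candidate.
In the direction $(\cos\theta,\sin\theta)$ the kernel has weight
$1-\alpha\cos2\theta$. The corresponding energy on the line is therefore
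minimised by the semi-circle law of radius $\sqrt{1-\alpha\cos2\theta}$, and
this is exactly the projection of $\mu_\alpha$. Thus $\mu_\alpha$ is optimal
in each direction separately. The first part of the earlier proofs becomes
unnecessary, and the second reduces to a first variation.

The minimality of the semi-circle law on the line is classical \cite{SaTo}. We
nevertheless prove it in full, by the monotone transport argument of Popescu
\cite{Pop} (see also \cite{LP}) for the free Talagrand inequality of Biane and
Voiculescu \cite{BV}. Apart from calculus and basic measure theory, the only
fact we use without proof is that a probability measure is determined by its
characteristic function.

\medskip

Section~\ref{sec:line} deals with the problem on the line, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:plane}. In
Section~\ref{sec:comments} we record two by-products: the case $\alpha=1$ and
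a sharp stability estimate.

\section{The minimiser on the line: The semi-circle law}\label{sec:line}

Let $\sigma$ be the probability measure $\frac2\pi\sqrt{1-s^2}\,ds$ on
$(-1,1)$; its second moment is $\frac14$. For $r>0$ let $\sigma_r$ be the
image of $\sigma$ under $s\mapsto rs$, and for $\nu\in\Prob(\R)$ define
$$
J_r(\nu):=\iint k_r(s,t)\,d\nu(s)\,d\nu(t),\qquad
k_r(s,t):=-r^2\log|s-t|+s^2+t^2 .
$$
Since $\log|s-t|\leq|s|+|t|$, we have
\begin{equation}\label{lower}
k_r(s,t)\geq\tfrac12(s^2+t^2)-r^4 ,
\end{equation}
so $J_r$ takes values in $(-\infty,+\infty]$. The value
$J_r(\sigma_r)=r^2(J_1(\sigma)-\log r)$ is finite.

\begin{prop}\label{prop:line}
For every $r>0$, the measure $\sigma_r$ is the unique minimiser of $J_r$ in
$\Prob(\R)$.
\end{prop}

\begin{proof}
\textit{Step~1: An identity for $\sigma$.} We show that every nondecreasing
$T\in L^1(\sigma)$ satisfies
\begin{equation}\label{identity}
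\iint\frac{T(s)-T(t)}{s-t}\,d\sigma(s)\,d\sigma(t)=4\int s\,T(s)\,d\sigma(s).
\end{equation}
Let $z=s+i\e$ with $|s|<1$ and $\e>0$. The two roots of $w^2-2zw+1=0$ have
product $1$ and, as $z\notin\R$, do not lie on the unit circle. Let $w$ be the
one with $|w|<1$. Summing two geometric series gives
$$
\frac{\sin\varphi}{z-\cos\varphi}=\frac{2w\sin\varphi}{1-2w\cos\varphi+w^2}
=2\sum_{n\geq1}w^n\sin n\varphi ,
$$
whence
$$
\int\frac{d\sigma(t)}{z-t}
=\frac2\pi\int_0^\pi\frac{\sin^2\varphi}{z-\cos\varphi}\,d\varphi=2w .
$$
As $\e\to0$ the roots tend to $s\pm i\sqrt{1-s^2}$. Taking real parts, we find
that
$$
h_\e(s):=\int\frac{s-t}{(s-t)^2+\e^2}\,d\sigma(t)
\quad\text{satisfies}\quad |h_\e(s)|\leq2,\quad \lim_{\e\to0}h_\e(s)=2s .
$$
By antisymmetry of the bounded kernel defining $h_\e$,
$$
\iint\frac{(T(s)-T(t))(s-t)}{(s-t)^2+\e^2}\,d\sigma(s)\,d\sigma(t)
=2\int T h_\e\,d\sigma .
$$
The integrand on the left is nonnegative and increases as $\e\downarrow0$.
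Monotone convergence on the left and dominated convergence on the right yield
\eqref{identity}.

\smallskip
\noindent\textit{Step~2: Comparison with $\sigma_r$.} Let $J_r(\nu)<+\infty$,
and let $T$ be the nondecreasing map pushing $\sigma$ forward to $\nu$, that
is,
$$
T(s):=\inf\big\{u\in\R:\ \nu((-\infty,u])\geq\sigma((-1,s))\big\},
\qquad s\in(-1,1).
$$
By \eqref{lower}, $\nu$ has finite second moment, so $T\in L^2(\sigma)$. For
$s\neq t$ we apply the inequality $-\log q\geq1-q$ to
$q=\frac{T(s)-T(t)}{r(s-t)}\geq0$, and get
$$
k_r(T(s),T(t))-k_r(rs,rt)\geq
r^2-r\,\frac{T(s)-T(t)}{s-t}+T(s)^2+T(t)^2-r^2(s^2+t^2).
$$
We integrate against $\sigma\otimes\sigma$. By \eqref{identity} and
$\int s^2\,d\sigma=\frac14$,
\begin{equation}\label{square}
J_r(\nu)-J_r(\sigma_r)\geq
\frac{r^2}2-4r\int s\,T\,d\sigma+2\int T^2\,d\sigma
=2\int\big(T(s)-rs\big)^2\,d\sigma(s).
\end{equation}
The last integral is positive unless $T(s)=rs$ for $\sigma$-a.e.\ $s$, in
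which case $\nu=\sigma_r$.
\end{proof}

\section{The minimiser in the plane: The ellipse law}\label{sec:plane}

We write $\av{f}:=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,d\theta$ and
$e_\theta:=(\cos\theta,\sin\theta)$. The projection $\mu^\theta\in\Prob(\R)$
of a measure $\mu\in\Prob(\R^2)$ is its image under $x\mapsto x\cdot e_\theta$.
With $A:=\operatorname{diag}(a,b)$, we set $r_\theta:=|Ae_\theta|$, so that
$$
r_\theta^2=a^2\cos^2\theta+b^2\sin^2\theta=1-\alpha\cos2\theta .
$$

\begin{prop}\label{prop:slice}
Let $0\leq\alpha<1$. There is a constant $c\in\R$ such that
\begin{equation}\label{slice}
2I_\alpha(\mu)=\av{J_{r_\theta}(\mu^\theta)}+c
\quad\text{for every }\mu\in\Prob(\R^2).
\end{equation}
Moreover, $\mu_\alpha^\theta=\sigma_{r_\theta}$ for every $\theta$.
\end{prop}

\begin{proof}
An integration by parts gives
$\av{\cos2\theta\log|\cos\theta|}=\av{\sin^2\theta}=\frac12$, while
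$\av{\sin2\theta\log|\cos\theta|}=0$ by oddness. For $x=|x|e_\varphi\neq0$ we
shift $\theta$ by $\varphi$ and obtain
\begin{align*}
-\av{r_\theta^2\log|x\cdot e_\theta|}
&=-\log|x|-\av{\big(1-\alpha\cos(2\theta+2\varphi)\big)\log|\cos\theta|}\\
&=-\log|x|+\frac\alpha2\cos2\varphi-\av{\log|\cos\theta|}
=W_\alpha(x)-c,
\end{align*}
where $c:=\frac\alpha2+\av{\log|\cos\theta|}$. Since also
$\av{(x\cdot e_\theta)^2}=\frac12|x|^2$, it follows that
$$
W_\alpha(x-y)+\frac{|x|^2+|y|^2}2
=\av{k_{r_\theta}(x\cdot e_\theta,\,y\cdot e_\theta)}+c
\quad\text{for all }x,y\in\R^2,
$$
both sides being $+\infty$ if $x=y$. By \eqref{lower} we have
$k_{r_\theta}\geq-4$, so Tonelli's theorem allows us to integrate against
$\mu\otimes\mu$ and exchange the integrals. This proves \eqref{slice}.

Finally, $\mu_\alpha$ is the image of $\mu_0$ under $A$, so
$\mu_\alpha^\theta$ is the image of $\mu_0$ under $x\mapsto x\cdot Ae_\theta$.
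As $\mu_0$ is rotation invariant and has first marginal $\sigma$, this image
is $\sigma_{r_\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step~1: $\mu_\alpha$ is the unique minimiser.} The function
$\theta\mapsto J_{r_\theta}(\sigma_{r_\theta})$ is bounded. Hence
Propositions~\ref{prop:slice} and~\ref{prop:line} give, for every
$\mu\in\Prob(\R^2)$,
\begin{equation}\label{compare}
2I_\alpha(\mu)-2I_\alpha(\mu_\alpha)
=\av{J_{r_\theta}(\mu^\theta)-J_{r_\theta}(\sigma_{r_\theta})}\geq0 ,
\end{equation}
with equality only if $\mu^\theta=\mu_\alpha^\theta$ for a.e.\ $\theta$. In
that case the characteristic functions $\xi\mapsto\int e^{i\xi\cdot x}\,d\mu$
and $\xi\mapsto\int e^{i\xi\cdot x}\,d\mu_\alpha$ agree on almost every line
through the origin. Being continuous, they agree everywhere, and so
$\mu=\mu_\alpha$. (This is the argument of Cram\'er and Wold \cite{CW}.)

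\smallskip
\noindent\textit{Step~2: $\mu_\alpha$ satisfies \eqref{EL1}--\eqref{EL2}.} We
take the standard first variation, as in \cite[Section~3]{short}. The function
$P:=W_\alpha\ast\mu_\alpha+\frac12|x|^2$ is continuous, because $W_\alpha$ is
locally integrable and $\mu_\alpha$ has a bounded, compactly supported density.
Define
$$
C_\alpha:=\int P\,d\mu_\alpha
=2I_\alpha(\mu_\alpha)-\frac12\int|x|^2\,d\mu_\alpha .
$$
If $\nu$ is the uniform probability measure on a disc, then
$I_\alpha((1-t)\mu_\alpha+t\nu)$ is a quadratic polynomial in $t\in[0,1]$. Its
derivative at $t=0$ is $\int P\,d\nu-C_\alpha$, and this is nonnegative by
Step~1. Shrinking the disc to an arbitrary point gives \eqref{EL2}. Now
$P-C_\alpha$ is continuous, nonnegative, and has zero integral over $\Omega$,
which gives \eqref{EL1}.

\smallskip
\noindent\textit{Step~3: The value of $C_\alpha$.} By \eqref{EL1},
$C_\alpha=P(0)=\int W_\alpha\,d\mu_\alpha$. In the coordinates
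$x=\rho Ae_\theta$ the measure $\mu_\alpha$ is
$2\rho\,d\rho\,\frac{d\theta}{2\pi}$ with $0<\rho<1$. Since
$-\int_0^12\rho\log\rho\,d\rho=\frac12$,
$$
C_\alpha=\frac12-\av{\log|Ae_\theta|}
+\alpha\,\Big\langle\frac{a^2\cos^2\theta}{|Ae_\theta|^2}\Big\rangle .
$$
For arbitrary $a,b>0$ we have
$|Ae_\theta|=\big|\frac{a+b}2+\frac{a-b}2e^{-2i\theta}\big|$ and $|a-b|<a+b$,
so the mean value property of harmonic functions gives
$\av{\log|Ae_\theta|}=\log\frac{a+b}2$. Applying $a\,\partial_a$ to this
identity, a device borrowed from \cite[Section~4.1]{CMMRSV}, shows that the
last average equals $\frac a{a+b}$. This proves \eqref{constant}.
\end{proof}

\section{Further comments}\label{sec:comments}

\subsection{The dislocation energy}
The main result of \cite{MRS} is covered by the same proof, with no passage to
the limit.

\begin{cor}
The energy $I_1$ has exactly one minimiser in $\Prob(\R^2)$, namely
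$\mu_1:=\delta_0\otimes\sigma_{\sqrt2}$.
\end{cor}

\begin{proof}
For $\alpha=1$ we have $A=\operatorname{diag}(0,\sqrt2)$, and $\mu_1$ is the
image of $\mu_0$ under $A$. The radius $r_\theta=\sqrt2\,|\sin\theta|$ vanishes
only for $\theta\in\pi\mathbb Z$, and $r^2(J_1(\sigma)-\log r)$ is bounded for
$0<r\leq\sqrt2$. Once this null set of angles is discarded, the proof of
Proposition~\ref{prop:slice} and Step~1 of the proof of Theorem~\ref{thm:main}
apply unchanged.
\end{proof}

\subsection{Stability}
Let $d_2$ be the quadratic Wasserstein distance on the line. The right-hand
side of \eqref{square} is at least $2d_2(\nu,\sigma_r)^2$, because
$s\mapsto(T(s),rs)$ pushes $\sigma$ forward to a coupling of $\nu$ and
$\sigma_r$. Inserting this in \eqref{compare}, we obtain
$$
I_\alpha(\mu)-I_\alpha(\mu_\alpha)\geq
\frac1{2\pi}\int_0^{2\pi}d_2(\mu^\theta,\mu_\alpha^\theta)^2\,d\theta
$$
for $0\leq\alpha\leq1$ and every $\mu$ of finite energy. The excess energy thus
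controls the squared sliced Wasserstein distance from the minimiser. The
constant is optimal for each $\alpha$: if $\mu$ is the translate of
$\mu_\alpha$ by a vector $v$, both sides equal $\frac12|v|^2$.

\end{document}
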